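\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\D}{D}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Log}{\mathcal{L}og}

\title{Toric flatness via colon ideals and conic modules}
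\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of Lodh's theorem on t-flat log schemes. Independence of charts and log flat descent come from a criterion for t-flatness in terms of colon ideals. The depth formula comes from dividing by one monomial and inducting on the faces of a cone. This argument does not use Hochster's theorem on normal monoid algebras, and reproves it.
\end{abstract}
\maketitle

\section{Introduction}
Kato observed that the local rings of a log regular scheme are Tor-independent of the monomial quotients of the algebra of a chart \cite[6.1]{Kato94}. Gabber, in unpublished work, made this property into a definition and called it \emph{t-flatness}. Its algebraic side was developed by Thompson \cite{Thompson} and by Gabber and Ramero \cite{GR}, and a relative version was studied by Gillam \cite{Gillam}. Recently Lodh \cite{Lodh} proved the following theorem. We state it point by point, with the parts numbered as in his introduction.

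\begin{theorem*}
Let $f:X\to Y$ be a morphism of locally noetherian fine log schemes, $x\to X$ a geometric point and $y=f(x)$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $X$ is t-flat at $x$, it is t-flat on an \'etale neighbourhood of $x$.
\item If $f$ is log flat and $Y$ is t-flat at $y$, then $X$ is t-flat at $x$.
\item If $f$ is log flat, $\Mb_{Y,y}\to\Mb_{X,x}$ is injective and $X$ is t-flat at $x$, then $Y$ is t-flat at $y$. Hence t-flatness of fs log schemes is local for the Kummer log flat topology.
\item If $Y$ is t-flat, the comparison map $\tau_{\geq n}L^G_{X/Y}\to\tau_{\geq n}L^O_{X/Y}$ from Gabber's log cotangent complex to Olsson's is an isomorphism for all $n$. If moreover $f$ is log smooth, then $L^G_{X/Y}\cong\Omega^1_{X/Y}[0]$.
\end{enumerate}
Suppose now that $X$ is fs and t-flat at $x$. Put $P=\Mb_{X,x}$ and let $C_x$ be the logarithmic stratum through $x$.
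\begin{enumerate}[label=\normalfont(\roman*),resume]
\item If $\cO(X)$ contains a field $k$, some \'etale neighbourhood of $x$ has a strict morphism to the toric variety $\Spec k[P]$ that is flat at $x$. It is flat near $x$ if $X$ is locally of finite type over $k$.
\item We have
\[ \depth\cO_{X,x}=\rk P^{\gp}+\depth C_x,\qquad \dim\cO_{X,x}=\rk P^{\gp}+\dim C_x. \]
In particular, $\cO_{X,x}$ is Cohen--Macaulay exactly when $C_x$ is.
\end{enumerate}
\end{theorem*}

The only earlier proof known to me is Lodh's. For (i)--(iii) and for the dimension formula it quotes several results on pointed monoids from \cite[\S\S6.1, 6.4, 12.5]{GR}, and it needs the theory of neat charts in the fppf topology. For the depth formula it combines Cohen's structure theorem, Auslander's depth formula, the Auslander--Buchsbaum formula and Hochster's theorem \cite{Hochster}.

None of these is used here. Two observations replace them. The first is that flatness over a monoid is a condition on colon ideals. In this form it visibly does not depend on the chart, and it descends by a leading term argument that works with any chart witnessing log flatness. The second is that one should prove (vi) for the lattice points of all \emph{translates} of the faces of the cone of $P$. Dividing such a module by an interior monomial leaves an iterated extension of modules of the same kind, one dimension lower. Both formulae in (vi) then follow by a single induction.

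Part (v) is established in \cite[3.2.1]{Lodh} in the same pointwise form as above. Example \ref{nonopen} shows that, for general noetherian $X$, it cannot be spread out to a neighbourhood.

\subsection*{Overview}
The commutative algebra is in \S\ref{algebra}: the colon criterion, ascent and descent, and the depth formula. In \S\ref{geometry} we deduce the theorem. For completeness, \S\ref{unsat} also proves the depth inequality of \cite[2.3.3]{Lodh} for unsaturated monoids. That subsection and the two examples are not needed for the theorem.

\subsection*{Sources of the ideas}
The colon criterion is the monomial form of a classical test for flatness \cite[I, \S2, Exercises]{Bourbaki}. The other equivalences in Proposition \ref{criterion}, and the filtrations used to prove them, are known; see \cite{Kato94,Thompson,GR,Gillam}. Chart independence is due to Gabber. The leading term argument is close to the local criterion of \cite[2.6]{Thompson}. Conic modules, and their Cohen--Macaulayness over a field, are studied in \cite{BG,Bruns,FMS}, where one also finds the walls that we cross. Induction over faces goes back to \cite{Hochster}, and crossing walls along a generic line recalls the shellings of \cite{BM}. The deductions of (i) and (v) from the algebra are those of \cite{Lodh}. For (iv) we use the same Tor-independence as \cite{Lodh}. Where he refers to the proof of \cite[8.32]{Olsson05}, we give a short version of that reduction.

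\subsection{Conventions and notation}
Monoids are commutative, integral and written additively. Ideals of monoids may be empty. We put $\overline P=P/P^*$, and $\D(P)$ is $\Spec\Z[P]$ with its natural log structure. An element $p\in P$ acts on $\Z[P]$-modules through the basis element $[p]$. A homomorphism from $P$ to a local ring is \emph{local} if the inverse image of the maximal ideal is $P\setminus P^*$.

Log schemes are fine and locally noetherian. For a geometric point $x\to X$, the ring $\cO_{X,x}$ is the strict henselisation, and $C_x$ is the spectrum of its quotient by the ideal generated by $M_{X,x}\setminus M_{X,x}^*$. Pullbacks of complexes are derived.

\section{Flatness over monoids}\label{algebra}

\subsection{The colon criterion}
Let $P$ be a submonoid of an abelian group $G$. Let $E''\subset E'\subset G$ be subsets stable under addition of $P$, and put $E=E'\setminus E''$. The free abelian group $\Z[E]$ is a $\Z[P]$-module: $p$ sends $[u]$ to $[u+p]$ if $u+p\in E$, and to $0$ otherwise. We call such modules \emph{monomial}. For an ideal $J\subset P$, both $\Z[J]$ and $\Z[P\setminus J]=\Z[P]/\Z[J]$ are monomial.

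For a $\Z[P]$-module $N$, put
\[ T(J)=\ker\bigl(\Z[J]\otimes_{\Z[P]}N\to N\bigr)=\Tor_1^{\Z[P]}(\Z[P\setminus J],N). \]
One says that $N$ is \emph{$P$-flat} if $T(J)=0$ for all $J$. For $\Z[P]$-algebras, $T(J)$ commutes with flat base change. So $P$-flatness ascends along flat ring maps and descends along faithfully flat ones.

For $p\in P$, write $(J:p)=\{q\in P: q+p\in J\}$ and $\langle J,p\rangle=J\cup(p+P)$. The exact sequence
\[ 0\to\Z[P\setminus(J:p)]\xrightarrow{\ p\ }\Z[P\setminus J]\to\Z[P\setminus\langle J,p\rangle]\to0 \]
gives an exact sequence
\begin{equation}\label{les}
T(J:p)\to T(J)\to T\langle J,p\rangle\to N/(J:p)N\xrightarrow{\ p\ }N/JN.
\end{equation}

\begin{proposition}\label{criterion}
The following conditions on $N$ are equivalent.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $N$ is $P$-flat.
\item For all ideals $J$, all $p\in P$ and all $n\in N$: if $pn\in JN$, then $n\in(J:p)N$.
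\item $\Tor_i^{\Z[P]}(\Z[E],N)=0$ for all $i>0$ and all monomial modules $\Z[E]$.
\end{enumerate}
If $P$ is fine, they are equivalent to
\begin{enumerate}[label=\normalfont(\alph*),resume]
\item $T(J)=0$ for all prime ideals $J$.
\end{enumerate}
If $P$ is fine, $N$ is a noetherian local $\Z[P]$-algebra, and $\fp\subset P$ is the inverse image of its maximal ideal, they are equivalent to
\begin{enumerate}[label=\normalfont(\alph*),resume]
\item $T(\fp)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{les}, (b) says that every map $T(J)\to T\langle J,p\rangle$ is surjective. This holds under (a). Conversely, since $T(\emptyset)=0$, it forces $T(J)=0$ for finitely generated $J$, and then for all $J$ by passing to the colimit.

A monomial module is the filtered union of its submodules generated by finitely many basis elements. Adjoining these generators one at a time filters such a submodule with quotients of the form $\Z[P\setminus J]$. So if $\Tor_i(-,N)$ kills every $\Z[P\setminus J]$, it kills every monomial module. As $\Tor_{i+1}(\Z[P\setminus J],N)=\Tor_i(\Z[J],N)$ for $i\geq1$, induction on $i$ gives (a)$\Rightarrow$(c). The converse is trivial.

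Suppose that $P$ is fine and that (a) fails. Since $\Z[P]$ is noetherian, there is an ideal $J$ maximal with $T(J)\neq0$, and clearly $J\ne P$. Let $p\notin J$. Then $T\langle J,p\rangle=0$, so $T(J:p)\to T(J)$ is surjective, and maximality gives $(J:p)=J$. Thus $J$ is prime and (d) fails. In the situation of (e), we have just seen that each $p\notin J$ acts surjectively on the nonzero finite $N$-module $T(J)$, so $p\notin\fp$ by Nakayama's lemma. Each $p\in J$ kills $T(J)$, so lies in $\fp$. Hence $J=\fp$ and (e) fails.
\end{proof}

\subsection{Ascent and descent}

\begin{proposition}\label{ascent}
Let $Q\subset P$ be monoids. If $N$ is $Q$-flat, then $\Z[P]\otimes_{\Z[Q]}N$ is $P$-flat.
\end{proposition}
\begin{proof}
For an ideal $J\subset P$, the module $\Z[P\setminus J]$ is monomial over $Q$. So $\Z[J]\otimes_{\Z[Q]}N\to\Z[P]\otimes_{\Z[Q]}N$ is injective by Proposition \ref{criterion}(c).
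\end{proof}

\begin{proposition}\label{descent}
Let $Q\to P$ be a homomorphism of fine monoids and $A\to B$ a local homomorphism of noetherian local rings, compatible with local homomorphisms $Q\to A$ and $P\to B$. Put $\fq=Q\setminus Q^*$ and $\fp=P\setminus P^*$. Assume that $\overline Q\to\overline P$ and $A/\fq A\to B/\fp B$ are injective. If $B$ is $P$-flat, then $A$ is $Q$-flat.
\end{proposition}
\begin{proof}
As $P$ is fine, there is a homomorphism $\lambda:P\to\N$ with $\lambda^{-1}(0)=P^*$. Its restriction to $Q$ is positive exactly on $\fq$. Let $W$ be the finite $A$-module $\Z[\fq]\otimes_{\Z[Q]}A$. For $n\geq1$, let $W_n$ be the submodule generated by the $[q]\otimes1$ with $\lambda(q)\geq n$, so that $W_1=W$. If $c$ bounds $\lambda$ on a finite generating set of $Q$, an element with $\lambda(q)>cm$ is a sum of $m+1$ non-units. Hence $W_{cm+1}\subset\fm_A^mW$, and $\bigcap_nW_n=0$ by Krull's theorem. By Proposition \ref{criterion}(e), it is therefore enough to show that an element $z\in W_n$ with image $0$ in $A$ lies in $W_{n+1}$.

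Write $z\equiv\sum_i[q_i]\otimes a_i$ modulo $W_{n+1}$, where $\lambda(q_i)=n$ and the $q_i$ are distinct in $\overline Q$, hence in $\overline P$. Fix $i$. Let $J\subset P$ be the ideal generated by the $q_j$ with $j\neq i$ and by all elements with $\lambda>n$. Then $q_i\notin J$, so $(J:q_i)\subset\fp$. Since $z$ maps to $0$, we have $q_ia_i\in JB$. Proposition \ref{criterion}(b) gives $a_i\in\fp B$, whence $a_i\in\fq A$. Thus $[q_i]\otimes a_i\in W_{n+1}$.
\end{proof}

\subsection{Depth and dimension}

\begin{theorem}\label{depth}
Let $P$ be a sharp fs monoid, $\fp=P\setminus\{0\}$, and $P\to S$ a local homomorphism to a noetherian local ring. If $S$ is $P$-flat, then
\[ \delta(S)=\rk P^{\gp}+\delta(S/\fp S) \]
both for $\delta=\depth$ and for $\delta=\dim$.
\end{theorem}

The group $\Lambda=P^{\gp}$ is a lattice, and $P=\Lambda\cap\sigma$ for a pointed rational polyhedral cone $\sigma$ spanning $\Lambda\otimes\R$. For a face $\tau$ of $\sigma$, a \emph{conic set of type $\tau$} is a set
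\[ E=\Lambda\cap(w+\tau),\qquad w\in\Lambda+\R\tau. \]
Put $E'=\Lambda\cap(w+\sigma)$. Because $\tau$ is a face, $E'\setminus E$ is stable under $P$. So $\Z[E]$ is a monomial module, on which $P\setminus\tau$ acts by zero. It is finitely generated, since a translate of $E'$ is an ideal of $P$. The geometric content of the theorem is the following lemma.

\begin{lemma}\label{slice}
Let $E$ be a conic set of type $\tau\neq0$, and let $p\in P$ lie in the relative interior of $\tau$. There is a chain
\[ E=E_0\supset E_1\supset\dots\supset E_s=p+E,\qquad s\geq1, \]
of conic sets of type $\tau$ such that each $E_{j-1}\setminus E_j$ is a conic set whose type is a facet of $\tau$.
\end{lemma}
\begin{proof}
After a translation we may assume $w\in\R\tau$. Let $\tau_i$ be the facets of $\tau$. Let $\ell_i:\Lambda\cap\R\tau\to\Z$ be the surjective linear form that vanishes on $\tau_i$ and is nonnegative on $\tau$. Then $\ell_i(p)\geq1$ and
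\[ E=\{u\in\Lambda\cap\R\tau:\ \ell_i(u)\geq\lceil\ell_i(w)\rceil\text{ for all }i\}. \]
So $E$ is unchanged if $w$ is replaced by any point of $\R\tau$ close enough to $w-\varepsilon p$, for a fixed small $\varepsilon>0$. As no two $\ell_i$ are proportional, we may thus assume that $w$ avoids the countably many hyperplanes
\[ \frac{\ell_i(w)-a}{\ell_i(p)}=\frac{\ell_{i'}(w)-a'}{\ell_{i'}(p)}\qquad(i\neq i',\ a,a'\in\Z). \]
Then, for each real $t$, at most one of the numbers $\ell_i(w+tp)$ is an integer.

As $t$ runs from $0$ to $1$, the set $\Lambda\cap(w+tp+\tau)$ shrinks from $E$ to $p+E$. It changes only on passing one of the finitely many $t\in[0,1)$ at which some $\ell_i(w+tp)$ is an integer, and there is at least one such $t$. At that moment the lower bound on this one $\ell_i$ rises by $1$, and the other bounds stay the same. The points lost are therefore those of $\Lambda\cap(w+tp+\tau_i)$. Since $\ell_i$ is surjective, $w+tp\in\Lambda+\R\tau_i$, so they form a conic set of type $\tau_i$.
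\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
For a conic set $E$ of type $\tau$, let $S_E$ be the finite $S$-module $\Z[E]\otimes_{\Z[P]}S$. We show by induction on $\dim\tau$ that $S_E\neq0$ and
\[ \delta(S_E)=\dim\tau+\delta(S/\fp S). \]
The theorem is the case $E=P$. If $\tau=0$, then $E$ is a point and $S_E=S/\fp S$.

Let $\tau\neq0$, and take $p$ and $E_j$ as in Lemma \ref{slice}. By Proposition \ref{criterion}(c), the sequences
\[ 0\to S_{E_j}\to S_{E_{j-1}}\to S_{E_{j-1}\setminus E_j}\to0 \]
are exact. Multiplication by $p$ is the composite $S_E\cong S_{p+E}\hookrightarrow S_E$. So $p$ is a nonzerodivisor on $S_E$, and $S_E/pS_E$ is an iterated extension of the modules $S_{E_{j-1}\setminus E_j}$. By induction, these all have $\delta=\dim\tau-1+\delta(S/\fp S)$.

An extension of two finite modules with the same $\delta$ has that same $\delta$. For dimension this is clear. If both have depth $d$, then $\Ext^i_S(S/\fm_S,-)$ vanishes on the extension for $i<d$, and for $i=d$ it contains the nonzero $\Ext^d$ of the submodule. Finally $p$ maps into $\fm_S$, so $\delta(S_E)=\delta(S_E/pS_E)+1$.
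\end{proof}

For $S=k[P]_{(\fp)}$ with $k$ a field, Theorem \ref{depth} is Hochster's theorem.

\subsection{A complement on unsaturated monoids}\label{unsat}
The next statement sharpens the inequality in \cite[2.3.3]{Lodh}. Its proof is a routine use of the depth of complexes (see \cite{Iyengar}).

\begin{proposition}\label{finedepth}
Let $P$ be a fine monoid, $\fp=P\setminus P^*$, and $P\to S$ a local homomorphism to a noetherian local ring. Let $k_0$ be the prime field of $S/\fm_S$ and $g$ the grade of the ideal $\fp k_0[P]$. If $S$ is $P$-flat, then
\[ \depth S=g+\depth S/\fp S\leq\rk\overline P^{\gp}+\depth S/\fp S. \]
\end{proposition}
\begin{proof}
For a complex $F$ of $S$-modules, put $\depth F=\inf\{i:H^i_{\fm_S}(F)\neq0\}$. An element of $\fm_S$ acts locally nilpotently on these groups, so passing to its cone lowers the depth by $1$. In particular, $k_0\otimes^L_\Z-$ lowers the depth by $\epsilon$, where $\epsilon=1$ if $k_0$ is finite and $\epsilon=0$ if $k_0=\Q$.

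Let $K$ be the Koszul complex over $k_0[P]$ on generators $p_1,\dots,p_m$ of $\fp$, and put $F=K\otimes^L_{\Z[P]}S$. By the above, $\depth F=\depth S-m-\epsilon$. On the other hand, each $H_j(K)$ is a $P^{\gp}$-graded $k_0[P^*]$-module, hence is free over $k_0[P^*]$. By Proposition \ref{criterion}(c),
\[ k_0[P^*]\otimes^L_{\Z[P]}S\cong k_0\otimes^L_\Z S/\fp S. \]
So the truncations of $K$ filter $F$ with nonzero pieces of depth $\depth S/\fp S-\epsilon-j$, one for each $j$ with $H_j(K)\neq0$. The largest such $j$ is $m-g$ \cite[1.6.17]{BH}. Its piece is the first step of the filtration and has smaller depth than all the others. Hence $\depth F=\depth S/\fp S-\epsilon-(m-g)$, which gives the equality. Lastly, $g\leq\dim k_0[P]-\dim k_0[P^*]=\rk\overline P^{\gp}$.
\end{proof}

\section{t-flat log schemes}\label{geometry}

A log scheme $X$ is \emph{t-flat at} a geometric point $x$ if $\cO_{X,x}$ is $M_{X,x}$-flat, and \emph{t-flat} if this holds at every $x$.

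\subsection{Charts and openness}
Let $\beta:P\to M_{X,x}$ be a homomorphism and $F=\beta^{-1}(M_{X,x}^*)$. We call $\beta$ a \emph{chart at $x$} if it induces an isomorphism from the image of $P$ in $P^{\gp}/F^{\gp}$ onto $\Mb_{X,x}$. The stalk of any fine chart is one. So is its localisation $P-F$, which is fine and maps locally to $\cO_{X,x}$.

\begin{lemma}\label{chart}
If $\beta:P\to M_{X,x}$ is a chart at $x$, then $X$ is t-flat at $x$ if and only if $\cO_{X,x}$ is $P$-flat.
\end{lemma}
\begin{proof}
For an ideal $J\subset P$, let $J'\subset M_{X,x}$ be the ideal generated by $\beta(J)$. It generates the same ideal of $\cO_{X,x}$ as $J$. Up to a unit, every element of $M_{X,x}$ has the form $\beta(p)$, so every ideal has the form $J'$. Moreover $(J':\beta(p))=(J:p)'$. Indeed, if $\beta(q+p)\in J'$, then $q+p+u\in J$ for some $u\in F$, and $\beta(q+u)$ differs from $\beta(q)$ by a unit. Condition (b) of Proposition \ref{criterion} is thus the same for $P$ as for $M_{X,x}$.
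\end{proof}

\begin{proof}[Proof of \textup{(i)}]
Work on an \'etale neighbourhood of $x$ with a fine chart $P$. There are finitely many primes $J\subset P$. The coherent sheaves $\Tor_1^{\Z[P]}(\Z[P\setminus J],\cO_X)$ vanish at $x$ by Lemma \ref{chart}, so they all vanish near $x$. Now apply Proposition \ref{criterion}(d) and Lemma \ref{chart} at the nearby points.
\end{proof}

\subsection{Log flat morphisms}
By definition \cite[1.10]{Kato21}, $f:X\to Y$ is \emph{log flat} if, fppf locally on $X$ and $Y$, it has an injective chart $Q\to P$ of fine monoids for which $X\to Y\times_{\D(Q)}\D(P)$ is flat.

\begin{proof}[Proof of \textup{(ii)} and \textup{(iii)}]
A strict flat morphism preserves charts and is faithfully flat on local rings. By Lemma \ref{chart}, it both preserves and reflects t-flatness at a point. So we may assume that $f$ has a chart as in the definition. Put $A=\cO_{Y,y}$ and $B=\cO_{X,x}$. Then $B$ is flat over $A\otimes_{\Z[Q]}\Z[P]$, and (ii) follows from Proposition \ref{ascent} and Lemma \ref{chart}.

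For (iii), localise $Q$ and $P$ so that $Q\to A$ and $P\to B$ are local. This preserves the flatness just noted, and now $\overline Q=\Mb_{Y,y}$ and $\overline P=\Mb_{X,x}$. With $\fq=Q\setminus Q^*$ and $\fp=P\setminus P^*$, the ring $B/\fp B$ is flat over
\[ A\otimes_{\Z[Q]}\Z[P]/\Z[\fp]=(A/\fq A)\otimes_{\Z[Q^*]}\Z[P^*]. \]
The latter is free over $A/\fq A$, because $Q^*\subset P^*$. So $A/\fq A\to B/\fp B$ is flat and local, hence injective, and Proposition \ref{descent} applies. Kummer morphisms are injective on $\Mb$ by definition, which gives the last assertion of (iii).
\end{proof}

\begin{example}
The injectivity in (iii) cannot simply be omitted. Let $Q\subset\Z\oplus\Z/2$ be generated by $a=(1,0)$ and $b=(1,1)$. Let $Y=\Spec\Q[t]$, with chart $a,b\mapsto t$. Condition (b) fails at the origin for $J=a+Q$, $p=b$ and $n=1$. The saturation $\Spec\Q[t,\zeta]/(\zeta^2-1,t\zeta-t)$ is log flat over $Y$. Its open component $\zeta=1$ is the affine line with its usual log structure, which is t-flat. So the pointwise descent stated for saturations in \cite[3.2.5, 3.2.6]{Lodh} needs a further hypothesis. This has no bearing on the theorem.
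\end{example}

\subsection{Toric models and depth}

\begin{proof}[Proof of \textup{(v)} and \textup{(vi)}]
Since $P=\Mb_{X,x}$ is sharp and fs, $P^{\gp}$ is free. A splitting of $M_{X,x}^{\gp}\to P^{\gp}$ gives a chart $P\to M_{X,x}$ at $x$, which extends to a chart on an \'etale neighbourhood \cite[2.10]{Kato89}. Put $S=\cO_{X,x}$ and $\fp=P\setminus\{0\}$. Then $S$ is $P$-flat by Lemma \ref{chart}, and $C_x=\Spec S/\fp S$. So (vi) is Theorem \ref{depth}.

In (v), the map $\fp k[P]\otimes_{k[P]}S=\Z[\fp]\otimes_{\Z[P]}S\to S$ is injective, and $k[P]/\fp k[P]=k$ is a field. By the local criterion for flatness \cite[22.3]{Matsumura}, $S$ is flat over $k[P]$. In the finite type case the flat locus is open \cite[24.3]{Matsumura}.
\end{proof}

If $X$ is only fine and t-flat at $x$, Proposition \ref{finedepth} applied to a localised chart gives $\depth\cO_{X,x}\leq\rk\Mb_{X,x}^{\gp}+\depth C_x$.

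\begin{example}\label{nonopen}
Without a finiteness hypothesis, (v) may fail on every neighbourhood of $x$. In the plane $\Spec\Q[s,t]$, let $V_0$ be the local ring of the origin. For $n\geq1$, let $V_n$ be the valuation ring of the order of vanishing at $z_n=(n,n!)$. The ring $A=\bigcap_{n\geq0}V_n$ contains $s$, $t$ and all the $(s-n)/(t-n!)$. So each $V_n$ is the localisation of $A$ at a prime $\fm_n$.

A nonzero polynomial vanishes at only finitely many $z_n$, so a nonzero element of $A$ lies in only finitely many $\fm_n$. The residue fields are formally real. Hence an ideal contained in no $\fm_n$ contains a sum of squares lying in no $\fm_n$, that is, a unit. Every maximal ideal is therefore some $\fm_n$, and $A$ is noetherian. With the chart $\N^2\to A$ given by $(s,t)$, the log scheme $\Spec A$ is fs and t-flat.

Suppose that an \'etale neighbourhood $U$ of $\fm_0$ had a strict flat morphism to a toric variety over some field. Shrinking $U$, we may assume that it is integral and has a flat morphism to $\mathbb{A}^2_\Q$. The two coordinates of this morphism are algebraic over $\Q(s,t)$, hence integral over the local ring of the plane at $z_n$ for almost all $n$. For almost all $n$, then, $U$ has a point above $\fm_n$ that maps to a closed point of $\mathbb{A}^2_\Q$. Such a point has codimension one, contradicting flatness.
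\end{example}

\subsection{The two log cotangent complexes}
Write $L=L^G$. We use the following basic properties from \cite[\S8]{Olsson05}.
\begin{enumerate}[label=(G\arabic*)]
\item $L$ is functorial, has a transitivity triangle for every composite, and satisfies $H^0L=\Omega^1$.
\item For a strict morphism, $L$ is the classical cotangent complex.
\item $L_{\D(P)/\Z}\cong P^{\gp}\otimes_\Z\cO_{\D(P)}$, functorially in $P$.
\end{enumerate}
For a commutative square of log schemes
\begin{equation}\label{square}
\begin{CD} V@>>>U\\ @VVV@VVV\\ X@>>>Y \end{CD}
\end{equation}
the two maps
\begin{equation}\label{twomaps}
L_{X/Y}|_V\to L_{V/U}\qquad\text{and}\qquad L_{U/Y}|_V\to L_{V/X}
\end{equation}
have isomorphic cones. Indeed, by (G1) and the octahedral axiom, each cone is that of $L_{X/Y}|_V\oplus L_{U/Y}|_V\to L_{V/Y}$. So \emph{if one of them is an isomorphism, so is the other.} We apply this twice.

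\begin{proof}[Proof of \textup{(iv)}]
First let $U\to Y$ be log smooth. \'Etale locally it has an injective chart $Q\to P$ such that $U\to Y\times_{\D(Q)}\D(P)$ is \'etale and the torsion subgroup of $P^{\gp}/Q^{\gp}$ has order invertible on $U$ \cite[IV, 3.3.1]{Ogus}. As $\Z[P]$ is a monomial $Q$-module, Lemma \ref{chart} and Proposition \ref{criterion}(c) give
\[ \Tor_i^{\Z[Q]}(\Z[P],\cO_Y)=0\qquad(i>0). \]
By (G2) and Tor-independent base change for the classical cotangent complex \cite[II, 2.2.1]{Illusie}, the map $L_{Y/\D(Q)}|_U\to L_{U/\D(P)}$ is an isomorphism. Hence so is $L_{\D(P)/\D(Q)}|_U\to L_{U/Y}$. By (G1) and (G3), its source is $(P^{\gp}/Q^{\gp})\otimes^L_\Z\cO_U$, which is concentrated in degree $0$. Thus $L_{U/Y}\cong\Omega^1_{U/Y}[0]$.

Now let $f$ be arbitrary. Olsson's complex is the cotangent complex of the morphism from $X$ to the stack $\Log_Y$ of fine log schemes over $Y$. Choose a smooth cover $U\to\Log_Y$ by a scheme, and an \'etale cover $V$ of $X\times_{\Log_Y}U$ by a scheme. With their tautological log structures they form a square \eqref{square}. In it, $U\to Y$ is log smooth \cite[4.6]{Olsson03}, $V\to U$ is strict, and $V\to X$ is strict, smooth and surjective. By construction, $L^O_{X/Y}$ pulls back to $L_{V/U}$, and the comparison map pulls back to the first map in \eqref{twomaps}, all up to truncation (\cite[\S8]{Olsson05}; see also \cite[\S3.3.4]{Stahl}).

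By the log smooth case, the second map in \eqref{twomaps} is $\Omega^1_{U/Y}|_V\to\Omega^1_{V/X}$. The log differentials $\Omega^1_{U/Y}$ are the ordinary differentials of $U\to\Log_Y$ \cite[\S3]{Olsson05}, and $V\to X$ is \'etale over a base change of that morphism. So the second map is an isomorphism, and therefore the first is too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourbaki} N.~Bourbaki, \emph{Alg\`ebre commutative, Chapitres 1 et 2}, Hermann, Paris, 1961.

\bibitem{BM} H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem{Bruns} W.~Bruns, \emph{Conic divisor classes over a normal monoid algebra}, arXiv:math/0408110.

\bibitem{BG} W.~Bruns and J.~Gubeladze, \emph{Divisorial linear algebra of normal semigroup rings}, Algebr. Represent. Theory \textbf{6} (2003), 139--168.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

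\bibitem{FMS} E.~Faber, G.~Muller and K.~E.~Smith, \emph{Non-commutative resolutions of toric varieties}, Adv. Math. \textbf{351} (2019), 236--274.

\bibitem{GR} O.~Gabber and L.~Ramero, \emph{Foundations for almost ring theory}, Release 7.5, arXiv:math/0409584.

\bibitem{Gillam} W.~D.~Gillam, \emph{Logarithmic flatness}, arXiv:1601.02422.

\bibitem{Hochster} M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. (2) \textbf{96} (1972), 318--337.

\bibitem{Illusie} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem{Iyengar} S.~Iyengar, \emph{Depth for complexes, and intersection theorems}, Math. Z. \textbf{230} (1999), 545--567.

\bibitem{Kato89} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989, 191--224.

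\bibitem{Kato94} K.~Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994), 1073--1099.

\bibitem{Kato21} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie. II}, Tokyo J. Math. \textbf{44} (2021), 125--155.

\bibitem{Lodh} R.~Lodh, \emph{Toric flatness I}, arXiv:2610.11326.

\bibitem{Matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Ogus} A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge University Press, 2018.

\bibitem{Olsson03} M.~Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 747--791.

\bibitem{Olsson05} M.~Olsson, \emph{The logarithmic cotangent complex}, Math. Ann. \textbf{333} (2005), 859--931.

\bibitem{Stahl} J.~Stahl, \emph{Comparison of logarithmic Hochschild homologies}, Ph.D. thesis, 2026, arXiv:2610.31879.

\bibitem{Thompson} H.~M.~Thompson, \emph{Toric singularities revisited}, arXiv:math/0305441.

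\end{thebibliography}
\end{document}
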